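# A short proof of Strichartz estimates for Maxwell's equations in rough uniaxial media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schippa proved Strichartz estimates for the three-dimensional Maxwell system with rough isotropic or partially anisotropic coefficients by a pseudodifferential diagonalization. We derive these estimates from Tataru's scalar wave estimate using vector identities, the Leibniz rule and Fourier multipliers. One dyadic proposition covers all cases. It also lowers the derivative loss in the partially anisotropic case from $\frac1{2p}$ for $\partial\varepsilon\in L^2L^\infty$ to $\frac1{3p}$ for $\partial\varepsilon\in L^1L^\infty$.

## 1. Introduction

Let $\nabla$ be the spatial gradient on $\mathbb R\times\mathbb R^3$, and let $\partial=(\partial_t,\nabla)$. The subscript $\perp$ refers to the directions $x_2,x_3$. We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^3)$ and $L^pL^q$ for $L^p_tL^q_x$.

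Throughout, the permittivity $\varepsilon$ and the permeability $\mu$ are *uniaxial*, or partially anisotropic:
$$M:=\operatorname{diag}(\varepsilon^{-1},\mu^{-1})=\operatorname{diag}(a,b,b,c,d,d).$$
Here $a,b,c,d$ are functions of $(t,x)$ lying between two positive constants. The medium is *isotropic* if $a=b$ and $c=d$, and *layered* if $\nabla_\perp M=0$. The Maxwell operator acts on $u=(D,B)$ by
$$Pu=\partial_tu+\mathcal C(Mu),\qquad \mathcal C(E,H)=(-\operatorname{curl}H,\operatorname{curl}E).$$
The charges are $\operatorname{div}u=(\operatorname{div}D,\operatorname{div}B)$. This is the operator of [S], where the second component of $u$ is called $\mathcal H$.

A pair $(p,q)$ is *admissible* if $2<p\le\infty$, $2\le q\le\infty$ and $\frac1p+\frac1q\le\frac12$. It is *sharp* if $\frac1p+\frac1q=\frac12$. We put
$$\rho=3\Big(\frac12-\frac1q\Big)-\frac1p .$$
For sharp pairs, $q<\infty$ and $\rho=2/p\in[0,1)$.

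### Known results

Constant coefficients were studied by Liess [L] and Lucente–Ziliotti [LZ]. Dumas–Sueur [DuS] treated smooth isotropic coefficients, and D'Ancona–Schnaubelt [DS] proved global estimates in isotropic media.

For rough time-dependent uniaxial media, the best results I know are due to Schippa [S]. For $\mu=1$ and $\delta>0$, his Theorem 1.5 states that on $[0,T]$
$$
\begin{aligned}
\|\langle\nabla\rangle^{-\rho-\frac\sigma p-\delta}u\|_{L^pL^q}\lesssim{}&\|u(0)\|_2+\|Pu\|_{L^1L^2}\\
&+\|\operatorname{div}u(0)\|_{H^{-(1+\sigma)/2}}+\|\partial_t\operatorname{div}u\|_{L^1H^{-(1+\sigma)/2}} .
\end{aligned}\tag{1}
$$
Here $\sigma=\frac13$ if $\partial\varepsilon\in L^\infty L^\infty$, and $\sigma=\frac12$ if $\partial\varepsilon\in L^2L^\infty$. His Theorems 1.1, 1.3 and 1.6 give estimates without loss for isotropic or layered coefficients with two derivatives.

The only proofs of these theorems that I know are those in [S]. They extend the two-dimensional method of Schippa–Schnaubelt [SS1].

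### Results

**Theorem 1.** *Let $\partial(\varepsilon,\mu)\in L^1(0,T;L^\infty)$, let $(p,q)$ be admissible, and let $\delta>0$ and $\frac13\le\sigma\le1$. Then every $u\in C([0,T];L^2)$ satisfies*
$$\|\langle\nabla\rangle^{-\rho-\frac\sigma p-\delta}u\|_{L^pL^q}\lesssim\|u(0)\|_2+\|Pu\|_{L^1L^2}+\|\operatorname{div}u\|_{L^pH^{-1+(1-\sigma)/p}} .$$

**Theorem 2.** *Let the medium be isotropic or layered, and let $(p,q)$ be admissible. The following estimates hold whenever their right sides are finite.*

*(i) If $\nu>0$, $\|\partial^2(\varepsilon,\mu)\|_{L^\infty(\mathbb R^4)}\le\nu^4$ and $(p,q)\ne(\infty,\infty)$, then on $\mathbb R^4$*
$$\||\partial|^{-\rho}u\|_{L^pL^q}\lesssim\nu\|u\|_{L^2L^2}+\nu^{-1}\|Pu\|_{L^2L^2}+\||\partial|^{-1/2}\operatorname{div}u\|_{L^2L^2}.$$

*(ii) If $\nu\ge1$, $T\|\partial^2(\varepsilon,\mu)\|_{L^1L^\infty}\le\nu^2$ and $q<\infty$, then on $[0,T]$*
$$\||\nabla|^{-\rho}u\|_{L^pL^q}\lesssim\nu^{1/p}\|u\|_{L^\infty L^2}+\nu^{-1/p'}\|Pu\|_{L^1L^2}+\|\operatorname{div}u\|_{L^p\dot H^{-1+1/p}} .$$

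Constants depend on the exponents and the ellipticity bounds. In Theorem 1 they also depend on $T$ and $\|\partial M\|_{L^1L^\infty}$.

Theorem 1 contains both cases of (1). Indeed, $-1+\frac{1-\sigma}p\le-\frac{1+\sigma}2$, and
$$\|f\|_{L^pX}\le T^{1/p}\big(\|f(0)\|_X+\|\partial_tf\|_{L^1X}\big).$$
Theorem 2(i) contains [S, Theorems 1.1 and 1.6]. By the last inequality, Theorem 2(ii) contains [S, Theorem 1.3]. The endpoints excluded in Theorem 2 are formally allowed in [S], but the estimates fail there even in vacuum; see §7.

These are the four Strichartz theorems for $P$ that [S] proves. We do not discuss its Theorems 1.2 and 1.4, which are left there to standard arguments, or its nonlinear applications.

### What is new

The main contribution is the proof. The argument in [S] computes $6\times6$ eigenvector matrices: three charts in the isotropic case, and a singular family in the anisotropic case. It quantizes them in classes such as $S^0_{1/2,1/2}$ and $S^0_{3/4,1/2}$. It then proves composition and $L^pL^q$ bounds separately for each class, and treats large time frequencies with the FBI transform.

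All of this is replaced by Proposition 4 and Lemma 5 below. We use no eigenvectors, no symbol calculus and no phase-space transform. The only dispersive input is Tataru's theorem for one scalar wave equation, which [S] also uses, in a half-wave version. The difficulties specific to the system are its multiple and touching characteristic cones and its charges. They are treated here in full.

Theorem 1 is also stronger than (1). It gives the loss $\frac1{3p}$ assuming only $\partial\varepsilon\in L^1L^\infty$, as for scalar waves [T], and it allows a variable uniaxial $\mu$.

The idea is that $D_1$ and $B_1$ solve scalar wave equations, and these control $\Delta_\perp u$. We therefore apply the scalar estimate to transverse derivatives of $(\kappa^2-\Delta_\perp)^{-1}u$. A first-order factorization of $\kappa^2-\Delta_\perp$ reduces the resulting commutator to the Leibniz rule.

Several ingredients are borrowed. The use of axial components is the classical TE/TM decomposition [C, W], and the factorization is Dirac's. Estimating frequencies near the axis by their volume comes from [S]. The mollification and time subdivision in §5 are due to Bahouri–Chemin [BC] and Tataru [T]. For constant coefficients, the splitting in Lemma 5 appears in [SS2, §2].

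## 2. Standard tools

Put $m(t)=\|\partial M(t)\|_\infty$. For $\lambda\in2^{\mathbb Z}$, let $f_\lambda=S_\lambda f=K_\lambda*f$ be the spatial Littlewood–Paley pieces, with frequencies in $\lambda/2\le|\xi|\le2\lambda$. Bernstein's inequality reads
$$\lambda^{-\rho}\|f_\lambda\|_q\lesssim\lambda^{1/p}\|f_\lambda\|_2.\tag{2}$$

**Energy.** Since $\mathcal C$ is skew-adjoint,
$$\tfrac{d}{dt}\langle Mu,u\rangle=\langle(\partial_tM)u,u\rangle+2\operatorname{Re}\langle Mu,Pu\rangle .$$
If $\int_Im\lesssim1$, Gronwall's inequality gives
$$\|u\|_{L^\infty_IL^2}\lesssim\inf_{t\in I}\|u(t)\|_2+\|Pu\|_{L^1_IL^2}.\tag{3}$$
As usual, Friedrichs mollification justifies (3), and continuity in $L^2$, for the weak solutions in our theorems.

**Commutators.** At each time,
$$\|[M,S_\lambda]f\|_2\lesssim\min(1,m/\lambda)\|f\|_2,\qquad \|[P,S_\lambda]f\|_2\lesssim m\|f\|_2,\tag{4}$$
$$\Big(\sum_{\lambda>1}\|[P,S_\lambda]f\|_2^2\Big)^{1/2}\lesssim\big(m+\|\nabla^2M\|_\infty\big)\|f\|_2.\tag{5}$$
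To see this, note that $[P,S_\lambda]=\mathcal C[M,S_\lambda]$ and
$$[M,S_\lambda]f(x)=\int\big(M(x)-M(x-\zeta)\big)K_\lambda(\zeta)f(x-\zeta)\,d\zeta .$$
The derivative $\partial_j$ of this expression is $(\partial_jM)f_\lambda$ plus the same integral with kernel $\partial_jK_\lambda$. Young's inequality gives (4).

For (5), insert $M(x)-M(x-\zeta)=\zeta\cdot\nabla M(x)+O(|\zeta|^2\|\nabla^2M\|_\infty)$. The kernels $\zeta\,\partial_jK_\lambda$ have uniformly bounded Fourier transforms supported in $|\xi|\sim\lambda$, so their contributions are square summable. The remainder contributes $O(\lambda^{-1}\|\nabla^2M\|_\infty\|f\|_2)$.

**Good intervals.** Call an interval $I$ *good* if
$$|I|\,\|\partial^2M\|_{L^1_IL^\infty}\lesssim1 .$$
This condition is invariant under space-time dilations.

On a good unit interval, $m\lesssim1$. Indeed, $\partial M$ differs from its time average by $O(1)$. The average of $\partial_tM$ is bounded because $M$ is bounded. The average of $\nabla M$ is bounded because $\|\nabla M\|_\infty\lesssim\|M\|_\infty+\|\nabla^2M\|_\infty$. The same argument applies to $M^{-1}$. By the chain rule, goodness may therefore be tested on $(\varepsilon,\mu)$ instead of $M$.

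**The scalar estimate.** We use the following result of Tataru [T, Theorem 1.1]; see also [MT, §1].

**Theorem T.** *Let a scalar $\alpha$ and a symmetric matrix $A$ be bounded and uniformly positive on $[0,1]\times\mathbb R^3$. Assume $\|\partial(\alpha,A)\|_{L^\infty L^\infty}+\|\partial^2(\alpha,A)\|_{L^1L^\infty}\lesssim1$. If $(p,q)$ is sharp, every finite-energy solution of $\partial_t(\alpha\,\partial_t\phi)=\operatorname{div}(A\nabla\phi)$ satisfies*
$$\|\langle\nabla\rangle^{-\rho}\partial\phi\|_{L^pL^q}\lesssim\|\partial\phi(s)\|_2\qquad(0\le s\le1).$$

We need it in first-order form.

**Lemma 3.** *Let $[0,1]$ be good, let $(p,q)$ be sharp, and put $A=\operatorname{diag}(b,a,a)$. If $(\phi,\psi)\in C([0,1];H^1\times L^2)$ solves*
$$\partial_t\phi=d\,\psi+f,\qquad\partial_t\psi=\operatorname{div}(A\nabla\phi)+g,\tag{6}$$
*then*
$$\|\langle\nabla\rangle^{-\rho}(\nabla\phi,\psi)\|_{L^pL^q}\lesssim\|(\nabla\phi,\psi)(0)\|_2+\|(\nabla f,g)\|_{L^1L^2}.$$

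*Proof.* Suppose first that $f=g=0$. Theorem T with $\alpha=1/d$ bounds $\nabla\phi$ and $\partial_t\phi$ in terms of the data at any time. Multiplication by the bounded Lipschitz function $1/d$ is bounded on $L^{q'}$ and $W^{1,q'}$. By interpolation and duality, it is bounded on $\langle\nabla\rangle^{\rho}L^q$. This bounds $\psi=d^{-1}\partial_t\phi$. Duhamel's formula and Minkowski's inequality give the general case. ∎

## 3. The dyadic estimate

**Proposition 4.** *Let $I$ be good and $\lambda>0$. Assume that the medium is isotropic or that*
$$\lambda\,|I|\,\|\nabla_\perp M\|_{L^1_IL^\infty}^2\lesssim1.\tag{7}$$
*Let $v\in C(I;L^2)$ be divergence-free, with frequencies in $\lambda/2\le|\xi|\le2\lambda$. Then for every admissible pair*
$$\lambda^{-\rho}\|v\|_{L^p_IL^q}\lesssim N:=\|v\|_{L^\infty_IL^2}+\|Pv\|_{L^1_IL^2}.$$

*Proof.* The statement is invariant under dilations, so take $I=[0,1]$. By Bernstein's inequality we may assume that $(p,q)$ is sharp, and by (2) that $\lambda\ge1$.

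Put $\kappa=\lambda^{1/2}$ if we assume (7), and $\kappa=\lambda$ in the isotropic case. In both cases
$$\lambda\|\nabla_\perp M\|_{L^1L^\infty}+\|\nabla^2M\|_{L^1L^\infty}\lesssim\kappa .$$
Let $e$ be any of $a,b,c,d$, and let $z$ have frequencies $|\xi|\le2\lambda$. The Leibniz rule gives
$$\|\nabla(z\,\partial_je)\|_{L^1L^2}\lesssim\kappa\|z\|_{L^\infty L^2}\qquad(j=2,3).\tag{8}$$
Every error term below has this form.

**Step 1: two scalar wave equations.** For a vector field $Y$, write $\omega(Y)=\partial_2Y_3-\partial_3Y_2$. For a divergence-free pair $z=(D,B)$, put
$$\Gamma z=\big(\nabla D_1,\ \omega(B),\ \nabla B_1,\ \omega(D)\big).$$
Since $\partial_1D_1=-\operatorname{div}_\perp D_\perp$, and likewise for $B$, we have $|\Gamma z|\lesssim|\nabla_\perp z|$ pointwise. The pair $Pz=(F,G)$ is also divergence-free, so $|\Gamma Pz|\lesssim|\nabla_\perp Pz|$.

Take the first component of the equation for $D$, and apply $\omega$ to the equation for $B$. The identity $-\omega(\operatorname{curl}E)=\Delta_\perp E_1-\partial_1\operatorname{div}_\perp E_\perp$ gives
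$$\partial_tD_1=\partial_2(dB_3)-\partial_3(dB_2)+F_1,$$
$$\partial_t\omega(B)=\Delta_\perp(aD_1)-\partial_1\operatorname{div}_\perp(bD_\perp)+\omega(G).$$
Since $\operatorname{div}_\perp D_\perp=-\partial_1D_1$, the pair $(\phi,\psi)=(D_1,\omega(B))$ solves (6) with
$$f=F_1+B_3\,\partial_2d-B_2\,\partial_3d,$$
$$g=\omega(G)+\operatorname{div}_\perp(D_1\nabla_\perp a)-\partial_1(D_\perp\cdot\nabla_\perp b).$$
The symmetry $(D,B,\varepsilon,\mu)\mapsto(B,-D,\mu,\varepsilon)$ gives the corresponding system for $(B_1,-\omega(D))$.

If $z$ has frequencies $|\xi|\le2\lambda$, Lemma 3 and (8) now yield
$$\lambda^{-\rho}\|\Gamma z\|_{L^pL^q}\lesssim\|\nabla_\perp z\|_{L^\infty L^2}+\kappa\|z\|_{L^\infty L^2}+\|\nabla_\perp Pz\|_{L^1L^2}.\tag{9}$$

**Step 2: removing the transverse derivative.** Put
$$y=(\kappa^2-\Delta_\perp)^{-1}v,\qquad
\Lambda=\begin{pmatrix}\kappa-\partial_2&-\partial_3\\-\partial_3&\kappa+\partial_2\end{pmatrix},\qquad
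Z=\begin{pmatrix}\partial_3y\\(\kappa-\partial_2)y\end{pmatrix}.$$
Both entries of $Z$ are divergence-free, and their frequencies lie in the same annulus as those of $v$. Since $\partial_tv=Pv-\mathcal CMv\in L^1L^2$, they belong to $W^{1,1}(I;H^k)$ for every $k$. This justifies the computations.

We have $\Lambda Z=(0,v)$ and $\Lambda^*\Lambda=\kappa^2-\Delta_\perp$. The second identity says that
$$\|\Lambda W\|_2^2=\kappa^2\|W\|_2^2+\|\nabla_\perp W\|_2^2 .$$
Taking $W=Z$ gives
$$\kappa\|Z\|_{L^\infty L^2}+\|\nabla_\perp Z\|_{L^\infty L^2}\lesssim N .$$

Next take $W=PZ$, with $P$ acting on each entry. Then $\Lambda PZ=(0,Pv)+[\Lambda,P]Z$. The commutator consists of terms $[\partial_j,P]z=\mathcal C((\partial_jM)z)$, where $j=2,3$ and $z$ is an entry of $Z$. By (8),
$$\|\nabla_\perp PZ\|_{L^1L^2}\lesssim\|Pv\|_{L^1L^2}+\kappa\|Z\|_{L^\infty L^2}\lesssim N.$$
Thus (9) gives $\lambda^{-\rho}\|\Gamma\partial_3y\|_{L^pL^q}\lesssim N$. Exchanging $\partial_2$ and $\partial_3$ in $\Lambda$ and $Z$ gives the same bound for $\Gamma\partial_2y$.

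Every divergence-free vector field $Y$ satisfies
$$\Delta_\perp Y_2=-\partial_1\partial_2Y_1-\partial_3\omega(Y),\qquad
\Delta_\perp Y_3=-\partial_1\partial_3Y_1+\partial_2\omega(Y).$$
Together with $\Delta_\perp Y_1=\partial_2^2Y_1+\partial_3^2Y_1$, these identities show that $|\Delta_\perp y|\lesssim|\Gamma\partial_2y|+|\Gamma\partial_3y|$ pointwise. Hence
$$\lambda^{-\rho}\|\Delta_\perp y\|_{L^pL^q}\lesssim N.\tag{10}$$

**Step 3: recovering $v$.** Suppose first that (7) holds, so $\kappa^2=\lambda$. As $v=\kappa^2y-\Delta_\perp y$, it remains to bound $\kappa^2y$. Since $\frac1{q'}=\frac1p+\frac12$, the Hausdorff–Young and Hölder inequalities give
$$\|\kappa^2y\|_q\lesssim\Big\|\frac{\kappa^2}{\kappa^2+|\xi_\perp|^2}\Big\|_{L^p(|\xi_1|\le2\lambda)}\|v\|_2\lesssim(\lambda\kappa^2)^{1/p}\|v\|_2=\lambda^\rho\|v\|_2 .$$
This finishes the first case.

An isotropic medium is uniaxial about each coordinate axis. So (10) holds for all three axes, with $\kappa=\lambda$. Adding the three estimates bounds the function with Fourier transform $n(\xi/\lambda)\hat v$, where
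$$n(\xi)=\sum_{j=1}^3\frac{|\xi|^2-\xi_j^2}{1+|\xi|^2-\xi_j^2}.$$
The function $n$ is smooth and positive for $\xi\ne0$. Since $|\xi|\sim\lambda$ on the support of $\hat v$, we recover $v$ by convolution with a kernel of $L^1$ norm $O(1)$. ∎

## 4. Removing the charges

**Lemma 5.** *Suppose that $m$ and $\|Pu\|_2$ are locally integrable in time and that $u$ is continuous in $L^2$. Then $u=v+w$, where $v,w$ are continuous in $L^2$, $\operatorname{div}v=0$, and for almost every $t$*
$$\|v\|_2+\|w\|_2\lesssim\|u\|_2,\qquad\|Pv\|_2+\|\partial_tw\|_2\lesssim\|Pu\|_2+m\|u\|_2,\tag{11}$$
$$\|w_\lambda\|_2\lesssim\lambda^{-1}\|\operatorname{div}u_\lambda\|_2+\min(1,m/\lambda)\|u\|_2.\tag{12}$$

*Proof.* Let $Q=\nabla\Delta^{-1}\operatorname{div}$ be the orthogonal projection onto pairs of gradients. On the range of $Q$, the operator $L(t)=QM(t)^{-1}$ is bounded and uniformly positive, hence invertible. Define
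$$w=M^{-1}L^{-1}Qu,\qquad v=u-w .$$
Then $Qw=Qu$, so $\operatorname{div}v=0$. Also, $Mw$ is a pair of gradients, so $Pw=\partial_tw$.

The operators $M^{-1}L^{-1}$ are uniformly bounded. By the resolvent identity, their values at times $s<t$ differ in norm by $O(\int_s^tm)$. Moreover $\partial_tQu=QPu$, because $Q\mathcal C=0$. This proves (11).

Finally, $(1-Q)S_\lambda Mw=0$, so
$$\|w_\lambda\|_2^2\lesssim\langle Mw_\lambda,w_\lambda\rangle=\langle Mw_\lambda,Qu_\lambda\rangle+\langle(1-Q)[M,S_\lambda]w,w_\lambda\rangle .$$
Now (12) follows from (4) and $\|Qu_\lambda\|_2\lesssim\lambda^{-1}\|\operatorname{div}u_\lambda\|_2$. ∎

## 5. Proof of Theorem 1

Normalize so that the right side of the estimate is at most $1$, and split $u=v+w$ by Lemma 5. By (3) and (11),
$$\|u\|_{L^\infty L^2}+\|v\|_{L^\infty L^2}+\|Pv\|_{L^1L^2}\lesssim1 .$$
Bernstein's inequality handles frequencies $|\xi|\lesssim1$. Since $\delta>0$, it suffices to prove
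$$\lambda^{-\rho}\|u_\lambda\|_{L^pL^q}\lesssim\lambda^{\sigma/p}\qquad(\lambda>1).\tag{13}$$

For $w$, use (2), (12) and $\min(1,m/\lambda)\le(m/\lambda)^{1/p}$. Since $m\in L^1$, they give
$$\lambda^{-\rho}\|w_\lambda\|_{L^pL^q}\lesssim\lambda^{\frac1p-1}\|\operatorname{div}u_\lambda\|_{L^pL^2}+1\lesssim\lambda^{\sigma/p}.$$

For $v$, extend $M$ evenly and $2T$-periodically in time. Convolve it with a nonnegative space-time mollifier at scale $h=\lambda^{-2/3}$. The result $M^h$ is uniaxial with the same ellipticity bounds. On $[0,T]$,
$$h^{-1}\|M^h-M\|_{L^1L^\infty}+\|\partial M^h\|_{L^1L^\infty}+h\|\partial^2M^h\|_{L^1L^\infty}\lesssim1 .$$
The corresponding Maxwell operator $P^h$ satisfies
$$P^hv_\lambda=S_\lambda Pv+[P,S_\lambda]v+\mathcal C\big((M^h-M)v_\lambda\big).$$
By (4), it follows that $\|P^hv_\lambda\|_{L^1L^2}\lesssim1+\lambda h\lesssim\lambda^{1/3}$. Therefore
$$\theta(t)=1+\|\partial M^h(t)\|_\infty+h\|\partial^2M^h(t)\|_\infty+\lambda^{-1/3}\|P^hv_\lambda(t)\|_2$$
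has integral $O(1)$.

Divide $[0,T]$ into $\lceil\lambda^{1/3}\rceil$ intervals on which $\theta$ has equal integrals. Each such interval $I$ satisfies
$$|I|+\|\partial M^h\|_{L^1_IL^\infty}\lesssim\lambda^{-1/3},\qquad
\|\partial^2M^h\|_{L^1_IL^\infty}\lesssim\lambda^{1/3},\qquad
\|P^hv_\lambda\|_{L^1_IL^2}\lesssim1 .$$
So $I$ is good for $M^h$, and (7) holds for $M^h$. Proposition 4 gives $\lambda^{-\rho}\|v_\lambda\|_{L^p_IL^q}\lesssim1$. Taking the $\ell^p$ norm over the intervals gives
$$\lambda^{-\rho}\|v_\lambda\|_{L^pL^q}\lesssim\lambda^{1/(3p)}\le\lambda^{\sigma/p}.$$
This proves (13). ∎

## 6. Proof of Theorem 2

For isotropic or layered media, Proposition 4 applies on every good interval at every frequency. Only summation remains. We use the Littlewood–Paley inequality
$$\|f\|_q^2\lesssim\sum_\lambda\|f_\lambda\|_q^2\qquad(2\le q<\infty).\tag{14}$$

Let $I$ be a good unit interval, so that $m\lesssim1$ on $I$. Put $N_I=\|u\|_{L^\infty_IL^2}+\|Pu\|_{L^1_IL^2}$, and split $u=v+w$ by Lemma 5. Proposition 4 and (3) give
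$$\lambda^{-\rho}\|v_\lambda\|_{L^p_IL^q}\lesssim\int_I\big(\|v_\lambda\|_2+\|S_\lambda Pv\|_2+\|[P,S_\lambda]v\|_2\big)\,dt .$$
By Minkowski's inequality, (5) and (11),
$$\sum_{\lambda>1}\lambda^{-2\rho}\|v_\lambda\|^2_{L^p_IL^q}\lesssim N_I^2.\tag{15}$$

Denote the remaining pieces of $u$ by $r^\lambda=w_\lambda$ for $\lambda>1$ and $r^\lambda=u_\lambda$ for $\lambda\le1$. By (12), at each time
$$\sum_\lambda\lambda^{2s}\|r^\lambda\|_2^2\lesssim\|\operatorname{div}u\|^2_{\dot H^{s-1}}+\|u\|_2^2\qquad(0\le s\le\tfrac12).\tag{16}$$

**Proof of (ii).** Combine (14), (15), (2) and (16) with $s=1/p$. This gives
$$\||\nabla|^{-\rho}u\|_{L^p_IL^q}\lesssim N_I+\|\operatorname{div}u\|_{L^p_I\dot H^{-1+1/p}} .$$
This estimate is invariant under dilations, so it holds on every good interval. Divide $[0,T]$ into $O(\nu)$ intervals with
$$|I|\le T/\nu,\qquad\|\partial^2(\varepsilon,\mu)\|_{L^1_IL^\infty}\le\nu/T,\qquad\|Pu\|_{L^1_IL^2}\le\nu^{-1}\|Pu\|_{L^1L^2}.$$
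These intervals are good. Taking the $\ell^p$ norm over them proves (ii).

**Proof of (i).** Dilating by $\nu^2$ reduces to $\nu=1$. Normalize so that the right side is at most $1$. We first show that for every admissible pair
$$\sum_\lambda\lambda^{-2\rho}\|u_\lambda\|^2_{L^pL^q}\lesssim1.\tag{17}$$

The intervals $I=[j,j+1]$, $j\in\mathbb Z$, are good, and $\sum_IN_I^2\lesssim1$ by (3). Since $p\ge2$, summing (15) over $I$ bounds the contribution of the $v_\lambda$ with $\lambda>1$.

For the other pieces, (2) and Hölder's inequality give
$$
\begin{aligned}
\lambda^{-\rho}\|r^\lambda\|_{L^pL^q}&\lesssim\lambda^{1/2}\|r^\lambda\|_{L^2L^2}+\|r^\lambda\|_{L^\infty L^2}\\
&\lesssim(1+\lambda^{1/2})\|r^\lambda\|_{L^2L^2}+\|\partial_tr^\lambda\|_{L^2L^2}.
\end{aligned}
$$
The $L^2L^2$ norms of $r^\lambda$ and $\partial_tr^\lambda$ have square sum $O(1)$. For $\lambda>1$ this follows from (11), and for $\lambda\le1$ from $\partial_tu=Pu-\mathcal CMu$.

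By (16) with $s=\frac12$, it remains to check that $\||\nabla|^{-1/2}\operatorname{div}u\|_{L^2L^2}\lesssim1$. Take the space-time Fourier transform. In the region $|\tau|\le|\xi|$, the bound follows from that for $|\partial|^{-1/2}\operatorname{div}u$. In the region $|\tau|>|\xi|$, the identity $\partial_t\operatorname{div}u=\operatorname{div}Pu$ gives $|\widehat{\operatorname{div}u}|\le|\widehat{Pu}|$. Hence, in that region,
$$|\xi|^{-1}|\widehat{\operatorname{div}u}|^2\le|\hat u|\,|\widehat{Pu}|,$$
and the right side has integral $O(1)$. This proves (17).

Put $U=|\partial|^{-\rho}u$. In every mixed Lebesgue norm, $\|U_\lambda\|\lesssim\lambda^{-\rho}\|u_\lambda\|$. For $\rho>0$ this follows from
$$|\partial|^{-\rho}=C_\rho\int_0^\infty s^{\rho/2-1}e^{s\partial_t^2}e^{s\Delta}\,ds,\qquad\|e^{s\Delta}f_\lambda\|_q\lesssim e^{-s\lambda^2/C}\|f_\lambda\|_q .$$
If $q<\infty$, then (14) and (17) finish the proof.

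If $q=\infty$ and $2<p<\infty$, we use a standard interpolation argument (compare [FW]). Choose $\eta>0$ so that $\frac1{p_\pm}=\frac1p\pm\eta$ both lie in $(0,\frac12)$. Set
$$G_\pm(t)=\sup_\lambda\lambda^{\pm\eta}\|U_\lambda(t)\|_\infty .$$
Estimate (17) for the pairs $(p_\pm,\infty)$ gives $\|G_\pm\|_{L^{p_\pm}}\lesssim1$. Moreover,
$$\|U(t)\|_\infty\le\sum_\lambda\min\big(\lambda^{-\eta}G_+(t),\lambda^\eta G_-(t)\big)\lesssim\big(G_+(t)G_-(t)\big)^{1/2}.$$
Hölder's inequality in time completes the proof. ∎

## 7. The excluded endpoints are false

Take $M$ to be the identity. Let $k(\xi)=|\xi|^{-3/2}/\log|\xi|$ on $\{\xi_3>|\xi|/2>1\}$, and $k=0$ elsewhere. Then $k\in L^2$, but $|\xi|^{-3/2}k\notin L^1$. Recall that a function whose Fourier transform is nonnegative and not integrable is unbounded.

For Theorem 2(i) with $p=q=\infty$, take a nonzero bump function $\chi\ge0$ and set
$$\hat D(\tau,\xi)=\chi(\tau-|\xi|)\,k(\xi)\,\frac{(0,\xi_3,-\xi_2)}{|\xi|},\qquad\hat B=-\frac{\xi}{|\xi|}\times\hat D .$$
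Then $\operatorname{div}u=0$ and $\widehat{Pu}=i(\tau-|\xi|)\hat u$, so the right side is finite. But $|\partial|^{-3/2}D_2$ is unbounded.

For Theorem 2(ii) with $q=\infty$, take the stationary solution
$$\hat D(\xi)=|\xi|^{-1-1/p}k(\xi)\,\xi,\qquad B=0 .$$
The right side is finite, as is that of [S, Theorem 1.3]. But $|\nabla|^{-\rho}D_3$ is unbounded.

Taking real or imaginary parts gives real examples in both cases.
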